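\documentclass[letterpaper,leqno,11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[height=9.6in,width=5.95in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\aip}{\mathcal{A}_2}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\FG}{F_{\rm GOE}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator*{\argmax}{arg\,max}

\numberwithin{equation}{section}

\begin{document}

\title[Tail bounds for the polymer endpoint]{A short proof of the tail bounds for the endpoint of directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
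  Let $\ct$ be the point where the Airy$_2$ process minus a parabola attains its maximum. We
  give a short proof that $\log\pp(|\ct|>t)=-\frac43t^3+\mathcal{O}(t^{3/2})$, which contains
  the tail bounds of Quastel and Remenik. The upper bound comes from shifting the parabola and
  applying Harris' inequality. The lower bound comes from keeping the first term of a series
  of non-negative terms.
\end{abstract}

\section{Introduction}

A \emph{directed polymer in a random environment} is a lattice path chosen with a bias towards
sites of large random weight. At zero temperature the path is one of maximal weight, and the
model is known as \emph{last passage percolation}. In its geometric version the sites of
$(\zz^+)^2$ carry independent, identically distributed geometric weights $\omega_{i,j}$, and
$L(m,n)$ is the largest total weight of an up-right path from the corner to $(m,n)$. Define $H_N$
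by
\[L(N+y,N-y)=c_1N+c_2N^{1/3}H_N(c_3N^{-2/3}y)\]
and linear interpolation. Johansson \cite[Theorem 1.2]{johansson} proved that, for suitable
constants $c_1,c_2,c_3>0$,
\begin{equation}\label{eq:cvgce}
  H_N(x)\longrightarrow\aip(x)-x^2
\end{equation}
in distribution as $N\to\infty$, for the topology of uniform convergence on compact sets. The
\emph{Airy$_2$ process} $\aip$, introduced in \cite{prahoferSpohn}, is stationary and has
continuous paths.

If the endpoint of the path is free to move along an antidiagonal, then its rescaled weight and
endpoint are described in the limit by
\[\cm=\max_{x\in\rr}\{\aip(x)-x^2\}\qquad\text{and}\qquad\ct=\argmax_{x\in\rr}\{\aip(x)-x^2\}.\]
The maximum is almost surely attained at a single point \cite{corwinHammond,mqr}. Its law is
\begin{equation}\label{eq:GOE}
  \pp(\cm\leq m)=\FG(4^{1/3}m),
\end{equation}
where $\FG$ is the Tracy-Widom GOE distribution function \cite{johansson,cqr}.

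The joint density $f(t,m)$ of $\ct$ and $\cm$ was computed by Moreno Flores, Quastel and Remenik
\cite[Theorem 2]{mqr}. Write $B_m$ for the operator on $L^2([0,\infty))$ with kernel
$\Ai(x+y+m)$, and set
\[\psi_{t,m}(x)=2e^{xt}\big[t\Ai(x+m+t^2)+\Ai'(x+m+t^2)\big].\]
Their formula reads
\begin{equation}\label{eq:ftm}
  f(t,m)=2^{1/3}\FG(4^{1/3}m)\,
  \big\langle(I-B_{4^{1/3}m})^{-1}\psi_{t,m}(2^{1/3}\cdot),\,\psi_{-t,m}(2^{1/3}\cdot)\big\rangle_{L^2([0,\infty))}.
\end{equation}

The main result of Quastel and Remenik in \cite{qr} is that $\ct$ has cubic exponential tails:

\begin{thm}[\cite{qr}]\label{thm:qr}
  For some $c>0$, any $\kappa>\frac{32}3$ and all sufficiently large $t$,
  \[e^{-\kappa t^3}\leq\pp\big(|\ct|>t\big)\leq c\,e^{-\frac43t^3+2t^2+\mathcal{O}(t^{3/2})}.\]
\end{thm}

Our purpose is to give a short proof of this theorem. The argument yields somewhat more:

\begin{thm}\label{thm:tail}
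  There are $c,C>0$ such that for all $t\geq1$,
  \[c\,t^{-6}e^{-\frac43t^3}\leq\pp\big(|\ct|>t\big)\leq C\,t^{9/2}e^{-\frac43t^3+\frac83t^{3/2}}.\]
\end{thm}

This implies Theorem \ref{thm:qr}, with any $\kappa>\frac43$ allowed and without the term $2t^2$.

The upper bound is proved in Section \ref{sec:upper}. If $\ct>t$, then moving the vertex of the
parabola from $0$ to $t$ raises the maximum by more than $t^2$. The two maxima have the same law
and are positively correlated, so an exponential Markov inequality reduces the problem to the
Laplace transform of $\cm$. This is estimated in Section \ref{sec:moments}.

The lower bound, in Section \ref{sec:lower}, is the harder half of \cite{qr}. There it is
obtained from a decorrelation estimate, which needs continuum statistics for $\aip$, a
$2\times2$ matrix kernel and a series of trace norm bounds. We observe instead that for $m\geq0$
the Neumann series of the resolvent in \eqref{eq:ftm} contributes only non-negative terms. There
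is thus no error to estimate, and the first term already has the right exponent.

Besides the facts recalled above, we use only Harris' inequality, the classical tails of $\FG$
and textbook properties of the Airy function. No result of \cite{qr} is used.

\begin{rem}\mbox{}
  \begin{enumerate}[label=\arabic*.,leftmargin=*]
  \item An upper bound $e^{-ct^3}$ was first proved by Corwin and Hammond \cite{corwinHammond}.
    The constant $\frac43$ was derived by Schehr \cite{schehr} from a Painlev\'e II formula for
    $f$, which was shown to agree with \eqref{eq:ftm} in \cite{bls}. From that formula and the
    associated Lax pair, Bothner and Liechty \cite{bothnerLiechty} obtained the expansion
    \[\pp\big(|\ct|>t\big)\sim C\,t^{-145/32}e^{-\frac43t^3+\frac83t^{3/2}-4t^{3/4}}.\]
    Agarwal and Basu \cite{agarwalBasu} proved the estimate $e^{-(\frac43+o(1))t^3}$ in
    exponential last passage percolation, with a lower bound based on planting paths and
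    showing that geodesics coalesce with them. So the exponent in Theorem \ref{thm:tail} is
    known, and \cite{bothnerLiechty} is more precise; our contribution is the proof. Note that
    our upper bound has the correct second term.
  \item Several ingredients of the upper bound have appeared before. Pimentel \cite{pimentel}
    shifted the parabola to prove that a stationary process minus a parabola has a unique
    maximizer, and Ferrari and Vet\H{o} \cite[Lemma 2.1]{ferrariVeto} combined stationarity with
    \eqref{eq:GOE} to bound suprema of $\aip$. The positive association of $\aip$ is known
    \cite{pu}, as is the way to obtain such properties from last passage percolation
    \cite[Lemma 3.2]{bbf}. Exponential moments were used to locate geodesics in stationary last
    passage percolation in \cite{ejs}. We have not found Proposition \ref{prop:upper} or
    Proposition \ref{prop:lower} in the literature.
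  \end{enumerate}
\end{rem}

\section{Upper bound}\label{sec:upper}

From now on $c$ and $C$ stand for positive absolute constants, not necessarily the same at each
appearance. For $u\in\rr$ let
\[\cm_u=\sup_{x\in\rr}\{\aip(x)-(x-u)^2\}.\]
Then $\cm_0=\cm$, and by stationarity every $\cm_u$ has the law of $\cm$.

Recall \emph{Harris' inequality} (\cite{harris}; see \cite{epw} for this form): if $X$ and $Y$
are bounded functions of finitely many independent real random variables, with $X$
non-decreasing and $Y$ non-increasing in each of them, then $\ee(XY)\leq\ee(X)\ee(Y)$.

\begin{lem}\label{lem:harris}
  For $u\in\rr$ and $\lambda>0$ we have
  $\ee\big(e^{\lambda(\cm_u-\cm)}\big)\leq\ee\big(e^{\lambda\cm}\big)\ee\big(e^{-\lambda\cm}\big)$.
\end{lem}

\begin{proof}
  Fix $K>0$ and a finite set $S\subset\mathbb{Q}$. Each $H_N(x)$ is a non-decreasing function of
  finitely many of the weights $\omega_{i,j}$, so Harris' inequality applies to
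  \[X=K\wedge\exp\Big(\lambda\max_{x\in S}\{H_N(x)+2ux-u^2\}\Big),\qquad
    Y=K\wedge\exp\Big(-\lambda\max_{x\in S}H_N(x)\Big).\]
  In $\ee(XY)\leq\ee(X)\ee(Y)$, let $N\to\infty$ using \eqref{eq:cvgce}, then
  $S\uparrow\mathbb{Q}$ using path continuity and bounded convergence, and finally $K\to\infty$
  using monotone convergence. This gives
  $\ee(e^{\lambda\cm_u}e^{-\lambda\cm})\leq\ee(e^{\lambda\cm_u})\ee(e^{-\lambda\cm})$, and
  $\cm_u$ has the law of $\cm$.
\end{proof}

\begin{prop}\label{prop:upper}
  For all $t,\lambda>0$,
  \[\pp\big(|\ct|>t\big)\leq2e^{-\lambda t^2}\,\ee\big(e^{\lambda\cm}\big)\,\ee\big(e^{-\lambda\cm}\big).\]
\end{prop}

\begin{proof}
  Taking $x=\ct$ in the definition of $\cm_u$ gives
  \[\cm_u\geq\aip(\ct)-(\ct-u)^2=\cm+2u\ct-u^2.\]
  Hence $\ct>t$ implies $\cm_t-\cm>t^2$, and $\ct<-t$ implies $\cm_{-t}-\cm>t^2$. By Markov's
  inequality and Lemma \ref{lem:harris}, each of these events has probability at most
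  $e^{-\lambda t^2}\ee(e^{\lambda\cm})\ee(e^{-\lambda\cm})$.
\end{proof}

Now let $t\geq1$ and choose $\lambda=2t$. Inserting the bounds of Lemma \ref{lem:moments} below,
we get
\[\pp\big(|\ct|>t\big)\leq C\,e^{-2t^3}\cdot t^3e^{\frac23t^3}\cdot t^{3/2}e^{\frac83t^{3/2}}
  =C\,t^{9/2}e^{-\frac43t^3+\frac83t^{3/2}},\]
which is the upper bound in Theorem \ref{thm:tail}.

\section{Lower bound}\label{sec:lower}

We need the following standard facts \cite[Section 10.4]{abrSteg}. On $[0,\infty)$ we have
$\Ai>0$ and $\Ai'<0$, both functions decay faster than exponentially, and
\begin{equation}\label{eq:airy}
  \int_0^\infty dz\,\Ai(z)=\tfrac13,\qquad\Ai(z)\geq c\,z^{-1/4}e^{-\frac23z^{3/2}}\quad\text{for }z\geq1.
\end{equation}
By the equation $\Ai''(z)=z\Ai(z)$, the function $\Ai'(z)^2-z\Ai(z)^2$ has derivative
$-\Ai(z)^2$. Since it tends to $0$ at $+\infty$, it is non-negative, and therefore
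\begin{equation}\label{eq:sign}
  -\Ai'(z)\geq\sqrt{z}\,\Ai(z)\qquad\text{for }z\geq0.
\end{equation}

\begin{prop}\label{prop:lower}
  For $s\in\rr$ and $m\geq0$,
  \[f(s,m)\geq4\FG(0)\int_0^\infty dx\,(x+m)\Ai(x+m+s^2)^2.\]
\end{prop}

\begin{proof}
  Let $B=B_{4^{1/3}m}$ and $g_\pm(x)=-\psi_{\pm s,m}(2^{1/3}x)$, so that
  $g_\pm\in L^2([0,\infty))$. For $x\geq0$ put $z=x+m+s^2$. Then $\sqrt z\geq|s|$, so by
  \eqref{eq:sign}
  \[-\psi_{\pm s,m}(x)=2e^{\pm xs}\big[-\Ai'(z)\mp s\Ai(z)\big]\geq0.\]
  Thus $g_\pm\geq0$. Since $m\geq0$, the kernel of $B$ is positive. It is also symmetric, and
  its integral in either variable is at most $\frac13$ by \eqref{eq:airy}, so
  $\|B\|_{\rm op}\leq\frac13$ by Schur's test. We may therefore expand the resolvent and drop
  all terms but the first:
  \[\big\langle(I-B)^{-1}g_+,g_-\big\rangle=\sum_{k\geq0}\big\langle B^kg_+,g_-\big\rangle
    \geq\langle g_+,g_-\rangle=2^{-1/3}\int_0^\infty dx\,\psi_{s,m}(x)\psi_{-s,m}(x).\]
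  Using \eqref{eq:sign} once more,
  \[\psi_{s,m}(x)\psi_{-s,m}(x)=4\big[\Ai'(z)^2-s^2\Ai(z)^2\big]\geq4(x+m)\Ai(z)^2.\]
  The result now follows from \eqref{eq:ftm} and $\FG(4^{1/3}m)\geq\FG(0)$.
\end{proof}

To conclude, let $t\geq1$ and keep only the region $s\in[t,t+t^{-2}]$, $m,x\in[0,t^{-1}]$. There
$x+m+s^2\leq t^2+5t^{-1}$, and the integral of $x+m$ over the region is $t^{-5}$. Since $\Ai$ is
positive and decreasing on $[0,\infty)$, Proposition \ref{prop:lower} gives
\[\pp\big(|\ct|>t\big)\geq\int_t^{t+t^{-2}}ds\int_0^{t^{-1}}dm\,f(s,m)
  \geq4\FG(0)\,t^{-5}\Ai(t^2+5t^{-1})^2.\]
Finally $\FG(0)>0$ and $(t^2+5t^{-1})^{3/2}\leq t^3+C$, so by \eqref{eq:airy} the right side is
at least $c\,t^{-6}e^{-\frac43t^3}$. This is the lower bound in Theorem \ref{thm:tail}.

\section{Estimates of exponential moments}\label{sec:moments}

The tail asymptotics of the GOE distribution \cite{baikBuckDiF} give, after discarding the lower
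order factors, $1-\FG(s)\leq Ce^{-\frac23s^{3/2}}$ and $\FG(-s)\leq Ce^{-\frac1{24}s^3}$ for
$s\geq0$. By \eqref{eq:GOE} this means that
\begin{equation}\label{eq:Mtails}
  \pp(\cm>x)\leq Ce^{-\frac43x^{3/2}}\qquad\text{and}\qquad\pp(-\cm>x)\leq Ce^{-\frac16x^3}
  \qquad\text{for }x\geq0.
\end{equation}

\begin{lem}\label{lem:moments}
  For $\lambda\geq1$,
  \[\ee\big(e^{\lambda\cm}\big)\leq C\lambda^3e^{\frac1{12}\lambda^3}\qquad\text{and}\qquad
    \ee\big(e^{-\lambda\cm}\big)\leq C\lambda^{3/2}e^{\frac13(2\lambda)^{3/2}}.\]
\end{lem}

\begin{proof}
  We use \eqref{eq:Mtails} in the inequality
  $\ee(e^{\lambda X})\leq1+\lambda\int_0^\infty dx\,e^{\lambda x}\pp(X>x)$.

  For $X=\cm$ the exponent in the integrand is $\lambda x-\frac43x^{3/2}$. Its maximum is
  $\frac1{12}\lambda^3$, attained at $x=\frac14\lambda^2$, and it is at most $-\frac13x^{3/2}$
  for $x\geq\lambda^2$. So the integral is at most $C(\lambda^2e^{\lambda^3/12}+1)$.

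  For $X=-\cm$ the exponent is $\lambda x-\frac16x^3$. Its maximum is $\frac13(2\lambda)^{3/2}$,
  attained at $x=\sqrt{2\lambda}$, and it is at most $-\frac1{18}x^3$ for $x\geq3\sqrt\lambda$.
  So the integral is at most $C(\sqrt\lambda\,e^{(2\lambda)^{3/2}/3}+1)$.
\end{proof}

\end{document}
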